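\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\1{\mathbf 1}
\def\a{\mathbf a}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\eps{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\dd{\,\mathrm d}
\def\E{\mathbf E}
\def\En{\mathcal E}
\def\HH{\mathcal H}
\def\M{\mathcal M}
\def\U{\mathcal U}
\def\R{\mathbb R}
\def\Tr{\operatorname{Tr}}
\renewcommand\Pr{\mathbf P}
\renewcommand\phi{\varphi}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[High powers of spiked tridiagonal matrices]{High powers of spiked tridiagonal matrices: trace norm limits and sharp conditions on the entries}
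\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaudreau Lamarre and Shkolnikov showed that high powers of spiked tridiagonal matrices converge weakly to a stochastic Airy semigroup when the $L^p$ norms of the entries grow at most like $p^\gamma$ with $\gamma<2/3$. We determine the asymptotics of these powers in trace norm, and uniformly at the level of kernels, assuming only two moments. We also find the exact range of convergence of moments. For i.i.d.\ entries, finite variance is necessary for the norm asymptotics, and all moments converge if and only if the $L^p$ norms are $o(p^{3/4})$. For tails of the critical order $\exp(-ct^{4/3})$ the moments undergo a transition, which we locate by a variational formula. Finally, we prove Gaudreau Lamarre's conjecture on the convergence of traces for general, possibly non-symmetric, tridiagonal models with a Robin boundary condition.
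\end{abstract}

\maketitle

\section{Introduction}

The tridiagonal models of Dumitriu and Edelman \cite{DE} link the largest eigenvalues of beta ensembles to a random Schr\"odinger operator on the half-line, the stochastic Airy operator. This link was predicted by Edelman and Sutton \cite{ES} and proved by Ram\'irez, Rider and Vir\'ag \cite{RRV}. Bloemendal and Vir\'ag \cite{BV} showed that a critical rank one spike turns the Dirichlet boundary condition of the operator into a Robin condition. Convergence of resolvents is by now also known for beta ensembles with convex potentials \cite{KRV} and for tridiagonalized Wigner matrices \cite{Kw}.

\medskip

Gorin and Shkolnikov \cite{GS} obtained the semigroup of the stochastic Airy operator as a limit of high powers of tridiagonal matrices. Gaudreau Lamarre and Shkolnikov \cite{GLS} treated the spiked matrices
\begin{equation}\label{eq:M}
M_N:=\begin{bmatrix}
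\sqrt N\ell_N&\sqrt N+\xi_0\\
\sqrt N+\xi_0&\a_1&\sqrt{N-1}+\xi_1\\
&\sqrt{N-1}+\xi_1&\a_2&\ddots\\
&&\ddots&\ddots&1+\xi_{N-1}\\
&&&1+\xi_{N-1}&\a_N
\end{bmatrix}
\end{equation}
and their powers
\begin{equation}
\M_{T;N}:=P_N^k,\qquad P_N:=\frac{M_N}{2\sqrt N},\qquad k:=\lfloor TN^{2/3}\rfloor .
\end{equation}
Their main result \cite[Theorem 1.7]{GLS} is that $\M_{T;N}$, tested against two fixed functions, converges in distribution and in the sense of moments. Gaudreau Lamarre \cite{GL1} extended this to a large class of tridiagonal matrices that need not be symmetric.

\medskip

These results leave two questions open. First, in the spiked case they give only weak convergence, and the convergence of traces is stated as a conjecture in \cite[Conjecture 2.23]{GL1}. Second, all of \cite{GS}, \cite{GLS}, \cite{GL1} require
\begin{equation}\label{eq:old}
\E\big[|\a_m|^p\big],\ \E\big[|\xi_m|^p\big]\le C^pp^{\gamma p},\qquad p=1,2,\ldots
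\end{equation}
with some $\gamma<2/3$. One would like to have a necessary and sufficient condition instead, as Lee and Yin \cite{LY} found for the edge of Wigner matrices. We answer both questions in this paper. Our hypotheses are as follows; the laws of the entries may depend on $N$, and $\a_0:=0$.

\begin{assumption}\label{ass:main}
The $\a_m$'s and $\xi_m$'s are mutually independent, and:
\begin{enumerate}[(a)]
\item $\E[\a_m]$ and $\E[\xi_m]$ are $o(N^{-1/6})$, uniformly in $m\le N/2$;
\item $\E[\a_m^2]\to s_\a^2$ and $\E[\xi_m^2]\to s_\xi^2$ uniformly in $1\le m\le N/2$, where $s_\a^2/4+s_\xi^2=1/\be$ for some $\be>0$;
\item all $|\a_m|$ and $|\xi_m|$ are stochastically dominated by one square integrable random variable $\bar X$ that does not depend on $N$.
\end{enumerate}
The non-random numbers $\ell_N\ge0$ satisfy
\begin{equation}\label{eq:spike}
\ell_N\to\ell\in[0,1]\qquad\text{and}\qquad N^{1/3}(1-\ell_N)\to w\in(-\infty,\infty].
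\end{equation}
\end{assumption}

This is implied by \cite[Assumption 1.2]{GLS}, and it also admits subcritical spikes ($w=\infty$). Since (c) gives the Lindeberg condition, the invariance principle yields
\begin{equation}\label{eq:W}
\sqrt\be\,N^{-1/6}\sum_{m\le N^{1/3}x}\Big(\xi_m\pm\frac{\a_m}2\Big)\longrightarrow W^\pm_x,\qquad x\ge0,
\end{equation}
for two correlated standard Brownian motions $W^+$, $W^-$. Using the Skorokhod representation theorem, we fix any coupling of the matrices $M_N$ under which \eqref{eq:W} holds almost surely, uniformly on compact sets.

\medskip

To describe the limit, let $V\ge0$ be continuous with $V(x)/\log x\to\infty$, let $y$ be a Brownian motion of any variance, and let $w\in(-\infty,\infty]$. Consider the form
\begin{equation}\label{eq:h}
h(f,g):=\int_0^\infty\big(f'g'+Vfg+y\,(fg)'\big)\dd x+wf(0)g(0)
\end{equation}
on the space $H^1_c$ of compactly supported $H^1$ functions on $[0,\infty)$. If $w=\infty$, we require that the functions in $H^1_c$ vanish at $0$ and omit the last term. We use the following known fact (see \cite[Section 2]{BV} and \cite{GL2}): almost surely, $h$ is bounded below and closable, and the associated self-adjoint operator $\HH(V,y,w)$ has compact resolvent. Formally, this operator is $-\frac{\mathrm d^2}{\mathrm dx^2}+V-y'$ with the boundary condition $f'(0)=wf(0)$.

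\begin{definition}
With $V(x)=x$, we set
\[
\HH^+:=\HH\big(V,\tfrac2{\sqrt\be}W^+,w\big),\qquad \HH^-:=\HH\big(V,\tfrac2{\sqrt\be}W^-,\infty\big),\qquad \U^\pm_T:=e^{-T\HH^\pm/2}.
\]
\end{definition}

\begin{remark}
For $w\in\R$, the Feynman-Kac formula of \cite{GLS}, \cite{GL2} reads
\[
(\U^+_Tf)(x)=\E_{R^x}\bigg[\exp\bigg(-\int_0^T\frac{R^x_t}2\dd t+\int_0^\infty\frac{L^a_T}{\sqrt\be}\dd W^+_a-w\frac{L^0_T}2\bigg)f(R^x_T)\bigg],
\]
where $R^x$ is a reflected Brownian motion with occupation densities $L^a_T$. Thus, $\U_T^+$ is the limit in \cite[Theorem 1.7]{GLS}. The sign of the noise in \eqref{eq:h} is the one that matches this formula.
\end{remark}

Let $n:=N^{1/3}$. We identify $u\in\R^{N+1}$ with the step function $\sqrt n\,u_{\lfloor nx\rfloor}$, and a matrix $B$ with the operator on $L^2([0,\infty))$ whose kernel is $nB[\lfloor nx\rfloor,\lfloor nx'\rfloor]$; both are extended by zero. Then $\ip{f,Bg}$ is the quantity $(\pi_Nf)^\top B(\pi_Ng)$ of \cite{GLS}. We write $J_N$ for the multiplication by $(-1)^{\lfloor nx\rfloor}$ and, with $\|\cdot\|_{\mathrm{tr}}$ the trace norm, put
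\[
\tn B_\theta:=\big\|e^{\theta x}Be^{\theta x}\big\|_{\mathrm{tr}}+\operatorname*{ess\,sup}_{x,x'\ge0}\,e^{\theta(x+x')}|B(x,x')|,\qquad\theta\ge0 .
\]
The moments of $\M_{T;N}$ are governed by the next constant.

\begin{definition}\label{def:tau}
Let $c_\a\in[0,\infty]$ be the supremum of all $c\ge0$ such that $\sup_{N,m}\E[\exp(c|\a_m|^{4/3})]<\infty$, and define $c_\xi$ likewise. For finitely supported non-negative sequences $(\al_m)_{m\ge1}$ and $(\zeta_m)_{m\ge0}$, let $Q(\al,\zeta)$ be the semi-infinite symmetric tridiagonal matrix with diagonal $(\ell,\al_1,\al_2,\ldots)$ and off-diagonal $(1+\zeta_0,1+\zeta_1,\ldots)$. With the convention $\infty\cdot0=0$, we set
\begin{equation}\label{eq:tau}
\tau:=\inf_{\al,\zeta:\ \|Q(\al,\zeta)\|>2}\ \frac{c_\a\sum_m\al_m^{4/3}+c_\xi\sum_m\zeta_m^{4/3}}{\log\big(\|Q(\al,\zeta)\|/2\big)}.
\end{equation}
\end{definition}

By Lemma \ref{lem:tau} below, $\tau$ lies between two absolute positive multiples of $c_\a\wedge c_\xi$. In particular, $\tau=\infty$ if the $L^p$ norms of the entries are uniformly $o(p^{3/4})$, and $\tau>0$ if \eqref{eq:old} holds with $\gamma=3/4$. We can now state the main theorem.

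\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold, let $T>0$, and put
\[
\Delta_{N,\theta}:=\tn{\M_{T;N}-\U_T^+-(-1)^kJ_N\,\U^-_TJ_N}_\theta .
\]
\begin{enumerate}[(a)]
\item For every $\theta\in[0,T/4)$, the norms $\tn{\U^\pm_T}_\theta$ are almost surely finite, and $\Delta_{N,\theta}\to0$ in probability.
\item If $p>0$ and $pT<\tau$, then there is a $\theta>0$ such that $\tn{\U^\pm_T}_\theta\in L^p$ and $\Delta_{N,\theta}\to0$ in $L^p$. If $\tau=\infty$, this holds for all $p>0$ and $\theta\in[0,T/4)$.
\end{enumerate}
The same is true for any sequence of integers $k$ with $kN^{-2/3}\to T$.
\end{theorem}

The term with $\U_T^-$ comes from the lower edge of the spectrum, whose role in the unspiked case was noted in \cite{GS}. It is invisible to fixed test functions, but it contributes to the trace.

\begin{corollary}\label{cor:main}
Let Assumption \ref{ass:main} hold, let $T>0$, and suppose that $e^{-\theta x}f$ and $e^{-\theta x}g$ are in $L^2([0,\infty))$ for all $\theta>0$. Then
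\begin{gather*}
\ip{f,\M_{T;N}g}\to\ip{f,\U_T^+g},\qquad \Tr\M_{T;N}-(-1)^k\Tr\U^-_T\to\Tr\U_T^+,\\
\big\|\tfrac12\big(P_N^k+P_N^{k+1}\big)-\U^+_T\big\|_{\mathrm{tr}}\to0,\qquad N^{1/3}\M_{T;N}[0,0]\to\U^+_T(0,0)
\end{gather*}
in probability, and in $L^p$ whenever $pT<\tau$. Here $\U_T^+(\cdot,\cdot)$ is the continuous kernel of $\U_T^+$.
\end{corollary}

The first limit contains \cite[Theorem 1.7]{GLS} for all $T>0$ (at $T=0$ nothing is random). Our second result shows that the conditions in Theorem \ref{thm:main} are sharp. We write $\1$ for the constant function one, which is an admissible test function in \cite{GLS}.

\begin{theorem}\label{thm:sharp}
Let the $\a_m$'s and $\xi_m$'s be independent copies of centered random variables $\a$ and $\xi$ that do not depend on $N$, and assume \eqref{eq:spike}.
\begin{enumerate}[(a)]
\item If $\E[\a^2+\xi^2]=\infty$, then the operator norms $\|\M_{T;N}\|$ are not tight for any $T>0$.
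\item If $c_\a\wedge c_\xi<\infty$, then for all large $T$ the expectations $\E[\ip{\1,\M_{T;N}\1}]$ are unbounded along the $N$'s with even $k$.
\item Suppose that $\E[\a^2+\xi^2]<\infty$, and that $t^{-4/3}\log\Pr[\a>t]\to-c_\a$ and $t^{-4/3}\log\Pr[\xi>t]\to-c_\xi$ as $t\to\infty$. If $pT>\tau$, then there is a $c>0$ such that $\E[\ip{\1,\M_{T;N}\1}^p]\ge\exp(cN^{2/3})$ for all large $N$ with even $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
For centered i.i.d.\ entries, not all zero, the conclusion of Theorem \ref{thm:main}(a) therefore holds \emph{if and only if} $\E[\a^2+\xi^2]<\infty$. The conclusion of \cite[Theorem 1.7]{GLS} holds for all $T>0$ \emph{if and only if}
\[
\E\big[e^{c|\a|^{4/3}}+e^{c|\xi|^{4/3}}\big]<\infty\quad\text{for all }c>0 .
\]
In the setting of Theorem \ref{thm:sharp}(c), we do not decide the borderline case $pT=\tau$. Related effects of large entries on the top eigenvalue of tridiagonal matrices are studied in \cite{Han}.
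\end{remark}

We turn to the models of \cite{GL1}. Here $n=n(N)$ is a general scale, and $G_N$ is the tridiagonal matrix indexed by $\{0,\ldots,N\}$ with
\begin{equation}\label{eq:G}
\begin{split}
3G_N[m,m]&=1-n^{-2}V^D_m-n^{-3/2}X^D_m+\ell_N\1_{\{m=0\}},\\
3G_N[m,m+1]&=1-n^{-2}V^U_m-n^{-3/2}X^U_m,\\
3G_N[m+1,m]&=1-n^{-2}V^L_m-n^{-3/2}X^L_m.
\end{split}
\end{equation}
The $V^\iota_m$ are deterministic, the $X^\iota_m$ are random, and both may depend on $N$.

\begin{assumption}\label{ass:G}
We have $n\to\infty$, $N/n\to\infty$, $\log N=O(\log n)$ and $n(1-\ell_N)\to w\in\R$. Moreover, for $\iota\in\{D,U,L\}$ and large $N$:
\begin{enumerate}[(a)]
\item $0\le V^\iota_m\le2n^2$, and $V^\iota_{\lfloor nx\rfloor}$ converges locally uniformly to a continuous function $V^\iota(x)$;
\item for at least one $\iota$, and for every $r>0$, there is a $C_r$ such that $r\log(1+m/n)-C_r\le V_m^\iota\le n^2$ for all $m$ and all large $N$;
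\item for each fixed $\iota$ the $X^\iota_m$ are independent, they obey the bound \eqref{eq:old} with some $\gamma\in(0,3/4)$, and $\sum_{m\in I}|\E[X^\iota_m]|\le C\sqrt n$ for all intervals $I$ of at most $n$ sites;
\item the processes $n^{-1/2}\sum_{m\le nx}X^\iota_m$ converge jointly in distribution to continuous processes $W^\iota$, whose sum is a Brownian motion.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:conj}
Under Assumption \ref{ass:G}, let $\HH:=\HH\big(\sum_\iota V^\iota,-\sum_\iota W^\iota,w\big)$. Then
\[
\Tr\Big(G_N^{\lfloor3tn^2/2\rfloor}\Big)\longrightarrow\Tr\big(e^{-t\HH/2}\big)
\]
in distribution and in the sense of mixed moments, jointly for any finitely many $t>0$.
\end{theorem}

\begin{remark}
This proves \cite[Conjecture 2.23]{GL1}. The quantities $n$, $m_n$, $w_n$, $\xi^E_n$, $\hat H^w$ there are our $N$, $n$, $\ell_N$, $\sqrt nX^\iota$, $\HH/2$. The hypothesis on the means in \cite{GL1} gives $|\E[X_m^\iota]|\le n^{-1/2}$ for all but boundedly many $m$, and the other parts of Assumption \ref{ass:G} are assumed there directly, with $\gamma<2/3$. The three sequences $X^\iota$ may depend on each other arbitrarily, so the spiked Laguerre models of \cite{GL1} are covered.
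\end{remark}

Our proofs use quadratic forms in place of the strong invariance principles of \cite{GS}, \cite{GLS}, \cite{GL1}. In Section \ref{sec:forms}, we measure the noise by a single random constant and bound its exponential moments. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}, and Section \ref{sec:sharp} that of Theorem \ref{thm:sharp}. In Section \ref{sec:conj}, we obtain Theorem \ref{thm:conj} by comparing $G_N$, path by path, with two symmetric matrices that have the same limit.

\section{Quadratic form estimates}\label{sec:forms}

Throughout, $c$ and $C$ denote positive constants that do not depend on $N$, and estimates are claimed for large $N$. In this section, $n$ is any scale with $n\to\infty$ and $N/n\to\infty$. For $u\in\R^{N+1}$ we put $u_{N+1}:=0$ and $(\nabla u)_m:=u_{m+1}-u_m$, $0\le m\le N$. We study the symmetric matrices $A$ given by
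\begin{equation}\label{eq:A}
\begin{split}
\ip{u,Au}&=\En(u)+nw_Nu_0^2-\sqrt n\sum_{m=0}^N\big(X_mu_m^2+2Y_mu_mu_{m+1}\big),\\
\En(u)&:=n^2\sum_{m=0}^Nb_m(\nabla u)_m^2+\sum_{m=0}^Nv_mu_m^2.
\end{split}
\end{equation}
The coefficients $b_m\in[0,1]$ and $v_m$ are deterministic and satisfy, with $b_{-1}:=1$:
\begin{enumerate}[(S1)]
\item $v_m\ge n^2(2-b_m-b_{m-1})$;
\item for every $r>0$, $v_m\ge r\log(1+m/n)-C_r$ for all $m$ and all large $N$;
\item the functions $v_{\lfloor nx\rfloor}$ are uniformly bounded on compact sets and converge for $x>0$ to a function $V$ that is continuous on $[0,\infty)$.
\end{enumerate}
By (S1), $\sum_mv_mu_m^2\ge n^2\sum_m(1-b_m)(u_m^2+u_{m+1}^2)$. This gives the first of the inequalities
\begin{equation}\label{eq:basic}
n^2\|\nabla u\|^2\le2\En(u),\qquad u_m^2\le2\|\nabla u\|\Big(\sum_{i\ge m}u_i^2\Big)^{1/2},
\end{equation}
and the second follows by telescoping.

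\medskip

For an interval $I\subset\{0,\ldots,N\}$, let $I^+:=I\cup\{\max I+1\}$ and $v(I):=\min\{v_m:m\in I^+,\,m\le N\}$. We cut $\{0,\ldots,N\}$ into consecutive blocks $I_0,I_1,\ldots$ of $\lceil n\rceil$ sites, adding the remainder to the last block. Thus, $n\le|I_j|\le4n$ and $\min I_j\ge jn$.

\begin{lemma}\label{lem:trace}
For every $t>0$, one has $\sum_je^{-tv(I_j)}\le C_t$ and $\Tr e^{-t\En}\le C_t$.
\end{lemma}

\begin{proof}
The first bound follows from (S2). For the second, start from $\En(u)\ge\frac14n^2\|\nabla u\|^2+\frac12\sum_mv_mu_m^2$ and discard the gradient terms that leave a block. The Neumann Laplacian on $L\le4n$ sites has the eigenvalues $4\sin^2(\frac{\pi i}{2L})\ge i^2/(4n^2)$, $0\le i<L$. By the min-max principle, $\Tr e^{-t\En}\le\sum_{i,j}\exp(-ti^2/16-tv(I_j)/2)$.
\end{proof}

\begin{definition}
For a sequence $X=(X_m)$ and $\eps>0$, let $\ka_\eps(X)$ be the smallest $\ka\ge0$ such that
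\[
\sqrt n\,\Big|\sum_mX_mu_mu_{m+i}\Big|\le\eps\En(u)+\ka\|u\|^2,\qquad u\in\R^{N+1},\ i\in\{0,1\}.
\]
For $A$ as in \eqref{eq:A} and $\eps\in(0,\frac12]$, we set
\[
K_\eps:=1+\ka_{\eps/4}(X)+2\ka_{\eps/4}(Y)+8(w_N\wedge0)^2/\eps .
\]
\end{definition}

It is immediate that, for $s\ne0$,
\begin{equation}\label{eq:kappa}
\begin{gathered}
\ka_{\eps+\eps'}(X+X')\le\ka_\eps(X)+\ka_{\eps'}(X'),\qquad\ka_\eps(sX)=|s|\ka_{\eps/|s|}(X),\\
\ka_\eps(X)\le\sqrt n\max_m|X_m|.
\end{gathered}
\end{equation}
By \eqref{eq:basic}, $n|w_N|u_0^2\le\frac\eps4\En(u)+8\eps^{-1}w_N^2\|u\|^2$. Hence
\begin{equation}\label{eq:lower}
\ip{u,Au}\ge(1-\eps)\En(u)+n(w_N\vee0)u_0^2-K_\eps\|u\|^2 .
\end{equation}
Let $\La_{1,N}\le\La_{2,N}\le\cdots$ be the eigenvalues of $A$, with orthonormal eigenvectors $\psi_{q,N}$. From \eqref{eq:lower} and Lemma \ref{lem:trace}, we get
\begin{equation}\label{eq:tail}
\La_{1,N}\ge-K_\eps,\qquad\sum_qe^{-t\La_{q,N}}\le C_te^{tK_\eps},\qquad\sum_{q\ge q_0}e^{-2t\La_{q,N}}\le C_te^{t(K_\eps-\La_{q_0,N})}.
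\end{equation}

The next proposition is a variant of \cite[Theorem 5.1]{RRV} and \cite[Theorem 2.10]{BV}. Since our hypotheses differ from theirs, we include a proof, which follows their compactness argument.

\begin{proposition}\label{prop:det}
Consider deterministic matrices \eqref{eq:A} for which $K_\eps$ is bounded for some $\eps$, and $w_N\to w\in(-\infty,\infty]$. Suppose that $n^{-1/2}\sum_{m\le nx}X_m$ and $n^{-1/2}\sum_{m\le nx}Y_m$ converge locally uniformly to continuous functions $y_1$ and $y_2$. Suppose also that the form \eqref{eq:h} with $y=y_1+2y_2$ is bounded below and closable, and that its operator $\HH$ has compact resolvent and eigenvalues $\La_1\le\La_2\le\cdots$. Then:
\begin{enumerate}[(a)]
\item $\La_{q,N}\to\La_q$ for all $q$. Every subsequence has a further subsequence along which $\psi_{q,N}\to f_q$ in $L^2$ and uniformly, for all $q$, where $(f_q)$ is an orthonormal basis with $\HH f_q=\La_qf_q$.
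\item If $s_N\to\infty$ and $k/s_N\to t>0$, then $\sum_q(1-\La_{q,N}/s_N)_+^k\to\Tr e^{-t\HH}<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take vectors $u=u^N$ with $\|u\|^2+\En(u)$ bounded, and let $f_N$ be the corresponding step functions. By \eqref{eq:basic}, they are uniformly bounded and $|f_N(x)-f_N(x')|^2\le C(|x-x'|+1/n)$. By (S2) and \eqref{eq:basic}, their $L^2$ and supremum norms on $[R,\infty)$ are uniformly small for large $R$. Along a subsequence, therefore, $f_N$ converges in $L^2$ and uniformly to some $f\in H^1$, and its difference quotients with step $1/n$ converge weakly in $L^2$ to $f'$.

Let $\phi$ be smooth with compact support in $[0,\infty)$, or in $(0,\infty)$ if $w=\infty$, and put $\phi^N_m:=n^{-1/2}\phi(m/n)$. We claim that, along the subsequence,
\begin{equation}\label{eq:formconv}
\ip{\phi^N,Au}\to h(\phi,f).
\end{equation}
By (S1) and (S3), $b_{\lfloor nx\rfloor}\to1$ locally uniformly, so the gradient, potential and boundary terms converge. With $g_m:=n\phi_m^Nu_m$, summation by parts gives
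\[
-\sqrt n\sum_mX_m\phi^N_mu_m=\sum_m\Big(n^{-1/2}\sum_{i\le m}X_i\Big)(g_{m+1}-g_m)\longrightarrow\int_0^\infty y_1(\phi f)'\dd x,
\]
because the difference quotients of $g$ have bounded supports and converge weakly to $(\phi f)'$. The term with $Y$ is treated in the same way, and \eqref{eq:formconv} follows.

Such $\phi$ form a core for $h$. Thus, \eqref{eq:formconv} with both arguments smooth and the min-max principle give $\limsup_N\La_{q,N}\le\La_q$. By \eqref{eq:lower}, the quantities $\En(\psi_{q,N})$ and $n(w_N\vee0)(\psi_{q,N})_0^2$ are then bounded. Along a diagonal subsequence we obtain $\La_{q,N}\to\La_q'\le\La_q$ and $\psi_{q,N}\to f_q$, where the $f_q$ are orthonormal and vanish at $0$ if $w=\infty$. By \eqref{eq:formconv} and approximation, $h(\phi,f_q)=\La'_q\ip{\phi,f_q}$ for all $\phi\in H^1_c$. For a smooth cutoff function $\chi$, this yields
\[
h(\chi f_q,\chi f_q)=h(\chi^2f_q,f_q)+\|\chi'f_q\|^2=\La'_q\|\chi f_q\|^2+\|\chi'f_q\|^2 .
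\]
Let $\chi\uparrow1$ with $\chi'$ bounded. Then $\chi f_q$ stays bounded in the form norm, so $f_q$ lies in the form domain and is the weak limit of $\chi f_q$ there. Consequently, $\HH f_q=\La'_qf_q$. Orthonormality now forces $\La_q\le\La'_q$. Hence $\La_q'=\La_q$ for all $q$, and the $f_q$ span all eigenspaces. This proves (a). Part (b) follows from (a), the inequality $(1-z)_+\le e^{-z}$ and \eqref{eq:tail}.
\end{proof}

It remains to estimate $\ka_\eps$. Let $S(I)$ be the maximum of $|\sum_{m\in I'}X_m|$ over the initial segments $I'$ of an interval $I$, and put
\[
\Gamma(I):=\frac{\sqrt n\,S(I)}{|I|}+\frac{16\,S(I)^2}{\eps n}.
\]

\begin{lemma}\label{lem:block}
For any partition of $\{0,\ldots,N\}$ into intervals $I$,
\[
\ka_\eps(X)\le2\max_I\big(\Gamma(I)-\eps v(I)/4\big)_+ .
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|_I$ for the $\ell^2(I)$ norm, and let $g_m:=u_mu_{m+i}$. The total variation of $g$ on $I$ is at most $2\|u\|_{I^+}\|\nabla u\|_I$, and $\max_I|g|\le\max_{I^+}u^2\le\|u\|_{I^+}^2/|I|+2\|u\|_{I^+}\|\nabla u\|_I$. Summation by parts gives
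\[
\sqrt n\Big|\sum_{m\in I}X_mg_m\Big|\le\sqrt nS(I)\bigg(\frac{\|u\|^2_{I^+}}{|I|}+4\|u\|_{I^+}\|\nabla u\|_I\bigg)\le\frac{\eps n^2}4\|\nabla u\|_I^2+\Gamma(I)\|u\|^2_{I^+}.
\]
We sum over $I$. The gradient terms add up to at most $\eps\En(u)/2$. Each site lies in at most two of the sets $I^+$, so $\sum_I\|u\|^2_{I^+}\le2\|u\|^2$ and $\sum_Iv(I)\|u\|^2_{I^+}\le2\En(u)$. The lemma follows.
\end{proof}

The exponent $4/3$ enters through the next proposition. As in the small deviation bounds of Ledoux and Rider \cite{LR}, we adapt the length of the intervals to the size of the deviation. For $\de>0$, let $X_m^{\le}:=X_m\1_{\{|X_m|\le\de n^{3/2}\}}$ and $X^>_m:=X_m-X_m^\le$.

\begin{proposition}\label{prop:exp}
Let the $X_m$ be independent with $\sup_{N,m}\E[\exp(c_0|X_m|^{4/3})]<\infty$ for some $c_0>0$. Assume that $\log N=O(\log n)$ and that $\ka_\eps(\E[X])$ is bounded in $N$ for every $\eps>0$. Then the following hold for every $\eps>0$.
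\begin{enumerate}[(a)]
\item For every $\la>0$ and all small enough $\de$, $\limsup_N\E[\exp(\la\ka_\eps(X^\le))]<\infty$.
\item For all $\de>0$ and $c_1\in(0,c_0)$, $\E[\exp(c_1\sum_m|X^>_m|^{4/3})]\to1$.
\item $\limsup_N\E[\exp(\la\ka_\eps(X))]<\infty$ for some $\la>0$. If $c_0$ can be taken arbitrarily large, this holds for all $\la>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $|\E[X_m^>]|\le C/(\de n^{3/2})$, it suffices by \eqref{eq:kappa} to treat $Z:=X^\le-\E[X^\le]$. We define $S$ and $\Gamma$ with $Z$ in place of $X$, and take $\de\le1/4$. The constants in the tail bounds below do not depend on $\de$.

We have $\E[\exp(c|Z_m|^{4/3})]\le C$. Hence $\log\E[e^{sZ_m}]\le C(s^2+s^4)$, by Taylor's formula for $|s|\le1$ and by Young's inequality for $|s|>1$. Doob's inequality gives
\begin{equation}\label{eq:doob}
\Pr[S(I)>t]\le2\exp\Big(-c\min\big(t^2|I|^{-1},\,t^{4/3}|I|^{-1/3}\big)\Big).
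\end{equation}
Let $\Gamma_j$ be the minimum of $\max_I\Gamma(I)$ over all partitions of $I_j$ into intervals, and let $C_\eps:=2+16/\eps$. The partition into singletons and $|Z_m|\le2\de n^{3/2}$ show that $\Gamma_j\le C_\eps\de n^2$.

For $1\le z\le\de n^2$, put $L:=\lfloor n/\sqrt z\rfloor\ge n/(2\sqrt z)$ and split $I_j$ into at most $8\sqrt z$ intervals with lengths in $[L,2L)$. If $S(I)\le\sqrt{nz}$ for all of them, then $\Gamma_j\le C_\eps z$. For $t=\sqrt{nz}$, the minimum in \eqref{eq:doob} is at least $cz\min(\sqrt z,(n^2/z)^{1/6})$. Altogether,
\[
\Pr[\Gamma_j>C_\eps z]\le16\sqrt z\exp\big(-cz\min(\sqrt z,\de^{-1/6})\big)\qquad\text{for all }z\ge1 .
\]
For small $\de$, therefore, $\E[e^{2\la\Gamma_j}]$ is bounded uniformly in $j$ and $N$. Using an optimal partition of each $I_j$ in Lemma \ref{lem:block}, we find
\[
\E\big[e^{\la\ka_\eps(Z)}\big]\le1+\sum_j\E\big[e^{2\la\Gamma_j}\big]e^{-\la\eps v(I_j)/2},
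\]
which is bounded by Lemma \ref{lem:trace}.

(b) The expectation lies between $1$ and $\big(1+C\exp(-(c_0-c_1)\de^{4/3}n^2)\big)^{N+1}$.

(c) If $X^>_m\ne0$, then $\sqrt n\le\de^{-1/3}|X_m|^{1/3}$. By \eqref{eq:kappa},
\[
\ka_\eps(X)\le\ka_{\eps/2}(X^\le)+\de^{-1/3}\sum_m|X_m^>|^{4/3}.
\]
Both claims follow from (a), (b) and the Cauchy-Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Overview of the proof}

We return to $n=N^{1/3}$ and set
\[
A^+:=2n^2(1-P_N),\qquad A^-:=2n^2(1+J_NP_NJ_N).
\]
These matrices are of the form \eqref{eq:A} with
\[
b_m=\sqrt{1-m/N},\quad v_m=n^2(2-b_m-b_{m-1}),\quad X=\pm\a,\quad Y=\xi,\quad w_N=n(1\mp\ell_N),
\]
where $b_{-1}=1$ and $\xi_N:=0$. Conditions (S1)--(S3) hold with $V(x)=x$, and
\begin{equation}\label{eq:v}
v_m\ge m/n-1,\qquad\En(u)\le4n^2\|u\|^2 .
\end{equation}
We write $K_\eps$ for the constant associated with $A^+$, which dominates the one associated with $A^-$. Separating the positive and the negative eigenvalues of $P_N$, we obtain the identity
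\begin{equation}\label{eq:split}
P_N^k=F(A^+)+(-1)^kJ_NF(A^-)J_N,\qquad F(\La):=\Big(1-\frac\La{2n^2}\Big)_+^k .
\end{equation}
Conjugation by $J_N$ preserves $\tn\cdot_\theta$, so it suffices to prove $F(A^\pm)\to\U^\pm_T$.

For the convergence in probability, we show that $K_\eps$ is tight and that the eigenvectors decay exponentially. For the moments, we isolate the entries of order $\sqrt N$. Such an entry has a probability of order $\exp(-cN^{2/3})$ when the tails have the exponent $4/3$, and it can multiply $\|P_N\|^k$ by $\exp(cTN^{2/3})$. The constant $\tau$ balances these two effects.

\subsection{Convergence in probability}

\begin{lemma}\label{lem:tight}
For $X\in\{\a,\xi\}$ and every $\eps>0$, the sequence $\ka_\eps(\E[X])$ is bounded and the sequence $\ka_\eps(X)$ is tight. In particular, $K_\eps$ is tight.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:block} with the blocks $I_j$, for which $v(I_j)\ge j-1$. Consider first the sequence $\E[X]$. If $I_j\subset[0,N/2]$, then $S(I_j)=o(\sqrt n)$ and $\Gamma(I_j)=o(1)$. For the other blocks, $\Gamma(I_j)\le Cn$ and $v(I_j)\ge cn^2$. This proves the first claim.

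Next, let $X'_m:=X_m\1_{\{X_m^2\le m+n\}}$. Then $\Pr[X'\ne X]\le\sum_m\Pr[\bar X^2>m+n]\to0$ and $|\E[X'_m-X_m]|\le\E[\bar X^2]/\sqrt n$. By \eqref{eq:kappa}, it remains to treat $X'-\E[X']$. For this sequence, put $S_j:=S(I_j)/\sqrt n$, so that $\Gamma(I_j)\le1+C_1S_j^2$ with $C_1=C_1(\eps)$. Doob's inequality gives
\[
\E[S_j^2]\le C,\qquad\E[S_j^4]\le C+Cn^{-2}\sum_{m\in I_j}\E\big[\min(\bar X^2,m+n)^2\big].
\]
For $j\ge1$ and $m\in I_j$ we have $jn\le m\le6jn$. Thus, for $j_0\ge1$,
\[
\sum_{j\ge j_0}\Pr\big[C_1S_j^2>\eps j/4\big]\le\frac C{j_0}+C\sum_{m\ge j_0}m^{-2}\,\E\big[\min(\bar X^2,2m)^2\big].
\]
Since $\sum_{m\ge1}m^{-2}\min(z,2m)^2\le Cz$ for $z\ge0$, the right-hand side tends to $0$ as $j_0\to\infty$. The $S_j$ with $j<j_0$ are tight, and the lemma follows.
\end{proof}

The next lemma is an estimate of Agmon type \cite{Ag}.

\begin{lemma}\label{lem:agmon}
There is a $C_0=C_0(T)$ with the following property. If $\psi$ is a unit eigenvector of $A^\pm$ with eigenvalue $\La$, and if $\theta\in[0,T]$ and $\eps\in(0,\frac12]$, then
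\[
B:=\frac{\La+C_0K_\eps}{1-\eps}\ge1\qquad\text{and}\qquad\tn{\psi\psi^\top}_\theta\le C_0\sqrt B\,e^{2\theta B}.
\]
\end{lemma}

\begin{proof}
Put $u_m:=e^{\theta m/n}\psi_m$. The eigenvalue equation gives
\begin{align*}
\ip{u,(A^\pm-\La)u}&=-\sum_mA^\pm[m,m+1]\big(e^{\theta(m+1)/n}-e^{\theta m/n}\big)^2\psi_m\psi_{m+1}\\
&=4\sinh^2\Big(\frac\theta{2n}\Big)\sum_m\big(n^2b_m+\sqrt n\,\xi_m\big)u_mu_{m+1}.
\end{align*}
Testing the definition of $\ka_{\eps/4}(\xi)$ on the sum of two adjacent basis vectors and using \eqref{eq:v}, we get $\sqrt n|\xi_m|\le n^2+K_\eps$. Hence the last display is at most $CK_\eps\|u\|^2$. With \eqref{eq:lower} and a suitable $C_0$, this yields $\En(u)+\|u\|^2\le B\|u\|^2$. In particular, $B\ge1$ and $\sum_m(m/n)u_m^2\le B\|u\|^2$. By Jensen's inequality,
\[
1=\sum_me^{-2\theta m/n}u_m^2\ge\|u\|^2e^{-2\theta B}.
\]
Finally, $\tn{\psi\psi^\top}_\theta\le e^{2\theta/n}(\|u\|^2+n\max_mu_m^2)$, and $n\max_mu_m^2\le2\sqrt{2B}\,\|u\|^2$ by \eqref{eq:basic}.
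\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Choose $\theta_1\in(\theta,T/4)$ and $\eps\in(0,\frac12]$ with $2\theta_1/(1-\eps)<T/2$. We have $F(\La)\le\exp(-k\La/(2n^2))$ and $\La_{q,N}\ge-K_\eps$. Lemma \ref{lem:agmon} therefore gives, for the eigenpairs of $A^\pm$,
\begin{equation}\label{eq:term}
F(\La_{q,N})\,\tn{\psi_{q,N}\psi_{q,N}^\top}_{\theta_1}\le Ce^{CK_\eps}e^{-c\La_{q,N}}.
\end{equation}

Fix a realization for which \eqref{eq:W} holds and $\HH^\pm$ are defined, and consider any sequence of $N$'s along which $K_\eps$ is bounded. Pass to a subsequence as in Proposition \ref{prop:det}(a). For each $q$, the functions $\psi_{q,N}$ converge to $f_q$ in $L^2$ and uniformly, and $e^{\theta_1x}\psi_{q,N}$ is bounded in both norms by Lemma \ref{lem:agmon}. Hence $e^{\theta x}\psi_{q,N}\to e^{\theta x}f_q$ in both norms, and
\[
\tn{F(\La_{q,N})\psi_{q,N}\psi_{q,N}^\top-e^{-T\La_q/2}f_q\otimes f_q}_\theta\to0 .
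\]
By \eqref{eq:term} and \eqref{eq:tail}, the terms with $q\ge q_0$ in the spectral expansion of $F(A^\pm)$ have a total norm that vanishes as $N\to\infty$ and then $q_0\to\infty$. By Fatou's lemma, the expansion of $\U^\pm_T$ converges absolutely in $\tn\cdot_\theta$. Thus, $\tn{F(A^\pm)-\U_T^\pm}_\theta\to0$.

We have shown that $\Delta_{N,\theta}\1_{\{K_\eps\le R\}}\to0$ almost surely for every $R$. Lemma \ref{lem:tight} completes the proof.
\end{proof}

\subsection{Uniform moment bounds}

\begin{lemma}\label{lem:tau}
There is an absolute constant $C$ with $C^{-1}(c_\a\wedge c_\xi)\le\tau\le C(c_\a\wedge c_\xi)$.
\end{lemma}

\begin{proof}
For the upper bound, take a single non-zero entry $\al_1=4$ or $\zeta_0=4$. For the lower bound, let $r^{4/3}:=\sum_m\al_m^{4/3}+\sum_m\zeta_m^{4/3}$. If $u$ is a non-negative unit vector and $g:=\|\nabla u\|\le2$, then H\"older's inequality and \eqref{eq:basic} give
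\[
\ip{u,Q(\al,\zeta)u}\le2-g^2+3r\|u\|_{\ell^8}^2\le2-g^2+3r(2g)^{3/4}.
\]
Hence $\|Q(\al,\zeta)\|-2\le C\min(r^{8/5},r)\le Cr^{4/3}$.
\end{proof}

\begin{proposition}\label{prop:norm}
Let $\rho:=1\vee\|P_N\|$. If $0<pT<\tau<\infty$, then $\limsup_N\E[\rho^{kp}]<\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tau}, $c_\a$ and $c_\xi$ are positive. Choose $p_1>p$ and $\eta,\sigma\in(0,1)$ with $p_1T(1-\eta)^{-4/3}<\sigma\tau$. Split $\a=\a^\le+\a^>$ and $\xi=\xi^\le+\xi^>$ at the level $\de n^{3/2}=\de\sqrt N$, with one exception: if $c_\a=\infty$, we put $\a^\le:=\a$ and $\a^>:=0$, and likewise for $\xi$.

Let $P'$ be the matrix $P_N$ built from $\a^>/(1-\eta)$, $\xi^>/(1-\eta)$ and the spike $\ell_N\wedge\ell$. Let $P''$ be the one built from $\a^\le/\eta$, $\xi^\le/\eta$ and the spike $\ell_N'':=\ell_N\wedge\ell+(\ell_N-\ell)_+/\eta$. Then $P_N=(1-\eta)P'+\eta P''$, and so
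\[
\rho\le\rho'\rho'',\qquad\rho':=1\vee\|P'\|,\quad\rho'':=1\vee\|P''\|.
\]

The entries of $2P'$ are bounded in absolute value by those of $Q(\al,\zeta)$, where $\al_m=|\a_m^>|/((1-\eta)\sqrt N)$ and $\zeta_m=|\xi^>_m|/((1-\eta)\sqrt N)$. Thus, $2\|P'\|\le\|Q(\al,\zeta)\|$. Since $(\sqrt N)^{4/3}=n^2$, the definition of $\tau$ gives
\[
kp_1\log\rho'\le\sigma\Big(c_\a\sum_m|\a^>_m|^{4/3}+c_\xi\sum_m|\xi_m^>|^{4/3}\Big).
\]
By independence and Proposition \ref{prop:exp}(b), $\E[(\rho')^{kp_1}]\to1$ for every $\de>0$.

Let $K''$ be the constant $K_{1/2}$ associated with $P''$. Applying \eqref{eq:lower} at both edges, we get $\rho''\le1+K''/(2n^2)$, and hence $(\rho'')^k\le e^{TK''}$. By \eqref{eq:spike}, $n(1-\ell_N'')$ is bounded below. Lemma \ref{lem:tight}, \eqref{eq:kappa} and Proposition \ref{prop:exp}(a),(c) now show that any prescribed exponential moment of $K''$ is bounded once $\de$ is small enough. H\"older's inequality finishes the proof.
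\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By part (a), Fatou's lemma and uniform integrability, it suffices to bound $\tn{F(A^\pm)}_\theta$ in $L^{p'}$ for some $p'>p$.

If $\tau=\infty$, then $c_\a=c_\xi=\infty$, and all exponential moments of $K_\eps$ are bounded by Proposition \ref{prop:exp}(c). By \eqref{eq:term} and \eqref{eq:tail}, $\tn{F(A^\pm)}_\theta\le Ce^{CK_\eps}$, which settles this case.

If $\tau<\infty$, take $\eps=1/2$ and $0<\theta<T/13$. Every eigenvalue $\La$ of $A^\pm$ satisfies $F(\La)\le\rho^ke^{-6\theta\La}$: for $\La\ge0$ use $F(\La)\le\exp(-k\La/(2n^2))$, and for $\La<0$ use $F(\La)\le\rho^k$. Lemma \ref{lem:agmon} gives $\tn{\psi\psi^\top}_\theta\le C_\theta\exp(5\theta(\La+C_0K_{1/2}))$. Together with \eqref{eq:tail}, these bounds yield
\[
\tn{F(A^\pm)}_\theta\le C_\theta\,\rho^k\exp\big((5C_0+1)\theta K_{1/2}\big).
\]
Pick $p<p'<p''<\tau/T$. The factor $\rho^k$ is bounded in $L^{p''}$ by Proposition \ref{prop:norm}. Some exponential moment of $K_{1/2}$ is bounded by Proposition \ref{prop:exp}(c), and $C_0$ does not depend on $\theta$. For small $\theta$, H\"older's inequality gives the required bound in $L^{p'}$.
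\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $\theta>0$ as in Theorem \ref{thm:main}. The functions $J_Ne^{-\theta x}g$ tend to $0$ weakly in $L^2$, and $e^{\theta x}\U_T^-e^{\theta x}$ is compact. Hence $\ip{f,J_N\U_T^-J_Ng}\to0$ almost surely. This quantity is bounded by a constant times $\tn{\U_T^-}_\theta$, and the first limit follows. The second is immediate, and the third follows by applying the theorem to $k$ and $k+1$. For the fourth, recall that the eigenfunction expansions of the kernels of $\U_T^\pm$ converge uniformly. These kernels are thus continuous, and $\U^-_T(0,0)=0$ by the Dirichlet condition.
\end{proof}

\section{Sharpness of the conditions}\label{sec:sharp}

This section contains the proof of Theorem \ref{thm:sharp}. We use that, for even $k$ and any eigenvalue $\la$ of $P_N$ with a unit eigenvector $\psi$,
\begin{equation}\label{eq:overlap}
\ip{\1,\M_{T;N}\1}\ge n^{-1}\la^k\Big(\sum_m\psi_m\Big)^2.
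\end{equation}
We also note that the gaps between consecutive $N$'s with even $k$ are $O(N^{1/3})$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{(a).} Suppose that $\|P_N\|^k$ is tight. Then $\|M_N\|\le4\sqrt N$, and hence all $|\a_m|$ and $|\xi_m|$ are at most $5\sqrt N$, with probability tending to one. By independence,
\begin{equation}\label{eq:weak2}
t^2\big(\Pr[|\a|>t]+\Pr[|\xi|>t]\big)\to0,\qquad t\to\infty .
\end{equation}
Let $u$ be the unit vector proportional to $(\phi(m/n))_m$, where $\phi\ne0$ is smooth, non-negative and supported in $[1,2]$. Then $\En(u)=O(1)$, so
\[
2n^2(\|P_N\|-1)\ge-\ip{u,A^+u}=\Sigma_N-O(1),\qquad\Sigma_N:=\sqrt n\sum_m\big(\a_mu_m^2+2\xi_mu_mu_{m+1}\big).
\]
The sum $\Sigma_N$ has $O(n)$ terms with coefficients $O(n^{-1/2})$. Replace by $0$ the entries in it that exceed $\sqrt n$ in absolute value. By \eqref{eq:weak2}, this changes $\Sigma_N$ with probability $o(1)$, and each truncated entry has mean $o(n^{-1/2})$. The new sum has independent, uniformly bounded terms and mean $o(1)$. Its variance tends to infinity, since $\E[\a^2+\xi^2]=\infty$. By the central limit theorem, $\Pr[\Sigma_N>R]\to1/2$ for every $R$. This contradicts the tightness of $\|P_N\|^k$.

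\medskip

\noindent\textbf{(b).} Let $X=\a_1$ and $R=e_1e_1^\top$, or let $X=\xi_0$ and $R=e_0e_1^\top+e_1e_0^\top$. In both cases, $1$ is a simple eigenvalue of $R$, with the eigenvector $z=e_1$ or $z=(e_0+e_1)/\sqrt2$, and the other eigenvalues are $0$ or $-1$.

Consider the event that all $\a_m$'s and $\xi_m$'s other than $X$ are at most $\sqrt N$ in absolute value. By Markov's inequality, its probability is at least $e^{-C\sqrt N}$. On this event, $2P_N=B+sR$, where $s=X/\sqrt N$ and $B$ has norm at most $6$ on both $\ell^1$ and $\ell^2$. Thus, $2P_N$ has an eigenvalue $\mu$ with $|\mu-s|\le6$, and a corresponding unit eigenvector $\psi$ obeys
\[
\|\psi-R\psi\|_{\ell^i}\le12|s|^{-1}\|\psi\|_{\ell^i},\qquad i=1,2.
\]
For large $|s|$, the case $i=2$ gives $\psi=\pm z+O(1/|s|)$ in $\ell^2$. As $R\psi$ has at most two non-zero coordinates, $R\psi=\pm z+O(1/|s|)$ in $\ell^1$. The case $i=1$ then gives $\psi=\pm z+O(1/|s|)$ in $\ell^1$. Consequently, there is an absolute constant $s_0$ such that $|\sum_m\psi_m|\ge1/2$ and $|\mu|\ge4$ whenever $|s|>s_0$. By \eqref{eq:overlap}, for even $k$,
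\[
\E\big[\ip{\1,\M_{T;N}\1}\big]\ge\frac{2^k}{4n}\,e^{-C\sqrt N}\,\Pr\big[|X|>s_0\sqrt N\big].
\]
If the left-hand side is bounded, then $\limsup_{t\to\infty}t^{-4/3}\log\Pr[|X|>t]\le-s_0^{-4/3}T\log2$ for both choices of $X$. This means $c_\a\wedge c_\xi\ge s_0^{-4/3}T\log2$, which fails for large $T$.

\medskip

\noindent\textbf{(c).} Since $pT>\tau$, we can choose $\al$, $\zeta$ and $\la\in(1,\|Q(\al,\zeta)\|/2)$ such that the numerator $\mathcal I$ in \eqref{eq:tau} is less than $pT\log\la$. Pick a finitely supported non-negative unit vector $u$ with $\ip{u,Q(\al,\zeta)u}>2\la$, and an $m_0$ beyond the supports of $u$, $\al$ and $\zeta$. Consider the event
\begin{gather*}
\a_m\ge\al_m\sqrt N\quad(1\le m\le m_0),\qquad\xi_m\ge\zeta_m\sqrt N\quad(0\le m\le m_0),\\
\xi_m\ge-\sqrt{N-m}\quad(m_0<m<N).
\end{gather*}
Since $\a$ and $\xi$ are centered and square integrable, the numbers $\Pr[\a\ge0]$, $\Pr[\xi\ge0]$ and $\prod_{i\ge1}\Pr[\xi\ge-\sqrt i]$ are positive. Hence the event has probability $\exp(-(\mathcal I+o(1))n^2)$.

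On this event, $\ip{u,P_Nu}\ge\la$ for large $N$. Moreover, the off-diagonal entries of $P_N$ are non-negative. The largest eigenvalue of $P_N$ therefore has a non-negative unit eigenvector, whose coordinates add up to at least $1$. By \eqref{eq:overlap},
\[
\E\big[\ip{\1,\M_{T;N}\1}^p\big]\ge\exp\big((pT\log\la-\mathcal I-o(1))\,n^2\big).\qedhere
\]
\end{proof}

\section{Traces of general tridiagonal models}\label{sec:conj}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
We choose a coupling under which the convergence in Assumption \ref{ass:G}(d) is almost sure and locally uniform. It then suffices to fix $t>0$ and to prove convergence in every $L^p$. Let $k:=\lfloor3tn^2/2\rfloor$, $X^*:=\max_{\iota,m}|X_m^\iota|$ and $\Omega_\de:=\{X^*\le\de n^{3/2}\}$. Assumption \ref{ass:G}(c) gives $\E[\exp(c|X^\iota_m|^{1/\gamma})]\le C$ with $1/\gamma>4/3$. Hence, for every $\de>0$,
\begin{equation}\label{eq:bad}
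\Pr[X^*>n^{1/4}]\to0,\qquad n^{-2}\log\Pr[\Omega_\de^c]\to-\infty .
\end{equation}

\smallskip

\noindent\textit{Step 1: a symmetric majorant.} Put $d^\iota_m:=1-n^{-2}V^\iota_m\in[-1,1]$, let $\sigma^\iota_m\in\{\pm1\}$ be its sign (with $+1$ at zero), and define
\[
\bar d^\iota_m:=|d^\iota_m|\vee\tfrac12,\qquad z^\iota_m:=\bar d_m^\iota-n^{-3/2}\sigma^\iota_mX^\iota_m .
\]
On $\Omega_{1/4}$, we have $z^\iota_m\in[\frac14,\frac54]$ and $z^\iota_m\ge|d^\iota_m-n^{-3/2}X^\iota_m|$. Let $\bar G$ be the symmetric tridiagonal matrix with
\[
3\bar G[m,m]=z^D_m+\ell_N\1_{\{m=0\}},\qquad3\bar G[m,m+1]=\tfrac12\big(z_m^U+z^L_m\big).
\]
The trace of a $k$-th power is a sum over closed paths of length $k$, each weighted by the product of the entries along it. A closed path crosses every edge equally often in the two directions. By the inequality of arithmetic and geometric means, on $\Omega_{1/4}$ the $\bar G$-weight of every closed path is at least the absolute value of its $G_N$-weight.

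\medskip

\noindent\textit{Step 2: the limit of the majorant.} The matrix $A:=3n^2(1-\bar G)$ is of the form \eqref{eq:A} with $w_N=n(1-\ell_N)$ and
\begin{gather*}
b_m=\tfrac12\big(\bar d^U_m+\bar d^L_m\big)\ \ (m<N),\qquad b_N=\tfrac12,\qquad v_m=n^2\big(3-\bar d^D_m-b_m-b_{m-1}\big),\\
X_m=-\sigma_m^DX^D_m,\qquad Y_m=-\tfrac12\big(\sigma^U_mX^U_m+\sigma_m^LX^L_m\big).
\end{gather*}
Condition (S1) is clear. For the index $\iota$ of Assumption \ref{ass:G}(b), we have $v_m\ge V_m^\iota/4$ when $m<N$, while $v_N\ge n^2/2$. This gives (S2). For bounded $m/n$ and large $N$, we have $\bar d^\iota_m=d_m^\iota$ and $\sigma^\iota_m=1$. Thus, (S3) holds with $V=\sum_\iota V^\iota$, and the partial sums of $X$ and $Y$ converge with $y_1+2y_2=-\sum_\iota W^\iota$.

For the sequences $\E[\sigma^\iota X^\iota]$ we have $S(I_j)\le C\sqrt n$, so their constants $\ka_\eps$ are bounded by Lemma \ref{lem:block}. Proposition \ref{prop:exp} therefore applies to each $\sigma^\iota X^\iota$. By \eqref{eq:kappa} and H\"older's inequality, $K:=K_{1/2}$ is tight, and for every $\la>0$ there is a $\de\in(0,\frac14]$ with
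\begin{equation}\label{eq:Kgood}
\limsup_N\E\big[e^{\la K}\1_{\Omega_\de}\big]<\infty .
\end{equation}

By Assumption \ref{ass:G}(a), we can choose $N'<N$ with $N'/n\to\infty$ such that $V^\iota_m\le\sqrt n$ for all $\iota$ and all $m\le N'$. Let $\bar G'$ be the restriction of $\bar G$ to $\{0,\ldots,N'\}$. The form of $3n^2(1-\bar G')$ is the restriction of \eqref{eq:A}. It is again of the type \eqref{eq:A}, with the same limiting data and with a constant $K_{1/2}$ of at most $K$.

On $\Omega_{1/4}$, Gershgorin's theorem shows that all eigenvalues of $\bar G$ and $\bar G'$ are at least $-3/4$. The negative ones thus contribute at most $(N+1)(3/4)^k=o(1)$ to the traces of the $k$-th powers. We apply Proposition \ref{prop:det}(b) with $s_N=3n^2$ along the $N$'s with $K\le R$, and then use the tightness of $K$, as in the proof of Theorem \ref{thm:main}(a). This gives
\begin{equation}\label{eq:both}
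\Tr(\bar G^k)\to\Tr e^{-t\HH/2}\quad\text{and}\quad\Tr((\bar G')^k)\to\Tr e^{-t\HH/2}\qquad\text{in probability.}
\end{equation}

\smallskip

\noindent\textit{Step 3: comparison.} On $\{X^*\le n^{1/4}\}$ and for $m\le N'$,
\[
z_m^\iota=d^\iota_m-n^{-3/2}X^\iota_m=1+O(n^{-5/4}).
\]
The ratio of the geometric to the arithmetic mean of $z^U_m$ and $z^L_m$ is then $1+O(n^{-5/2})$. Since $k=O(n^2)$, the two weights of a closed path in $\{0,\ldots,N'\}$ agree up to a factor $1+O(n^{-1/2})$, uniformly over the paths. Using Step 1 for all other paths, we obtain
\[
\big|\Tr(G_N^k)-\Tr((\bar G')^k)\big|\le Cn^{-1/2}\Tr((\bar G')^k)+\Tr(\bar G^k)-\Tr((\bar G')^k).
\]
By \eqref{eq:bad} and \eqref{eq:both}, $\Tr(G_N^k)\to\Tr e^{-t\HH/2}$ in probability.

\medskip

\noindent\textit{Step 4: moments.} Fix an integer $p\ge1$ and take $\de$ as in \eqref{eq:Kgood} with $\la=pt$. On $\Omega_\de$, Steps 1 and 2 and \eqref{eq:tail} give $|\Tr(G_N^k)|\le\Tr(\bar G^k)\le Ce^{tK}$. Hence $\Tr(G_N^k)\1_{\Omega_\de}$ is bounded in $L^p$.

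Bounding the row sums of $G_N$, we always have $|\Tr(G_N^k)|\le(N+1)(2+n^{-3/2}X^*)^k$. The $L^{2pk}$ norm of $X^*$ is at most $C(2pk)^\gamma=o(n^{3/2})$, so the $L^{2p}$ norm of $\Tr(G_N^k)$ is at most $(N+1)3^k\le e^{Cn^2}$. By the Cauchy-Schwarz inequality and \eqref{eq:bad}, $\Tr(G_N^k)\1_{\Omega_\de^c}\to0$ in $L^p$. The traces are therefore bounded in every $L^p$, and their convergence in probability improves to convergence in every $L^p$.
\end{proof}

\end{document}
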